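\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\uV}{\mathrm{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cCb}{\mathcal{C}_{\mathrm{b}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dD}{\mathrm{D}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nsup}[1]{\lVert #1\rVert_\infty}
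\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Constructing Flows without a Control:\\
Differential Equations beyond $p$-Variation\\
and Sharp Regularity Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a non-linear sewing lemma which involves no control and no prescribed
modulus of continuity in time. Flow approximations converge in $\cC^1$ when they
are products of polynomially many maps and their total error is polynomially
smaller than the scale at which these maps are smooth. This extends Lyons' theorem,
with the same regularity of the vector fields, to a class of drivers strictly larger
than the weak geometric rough paths. In particular, we obtain a Lie-Trotter formula
for continuous paths under a condition on the growth of their reduced lattice words,
with an optimal threshold. For rough paths whose components have different Hölder
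exponents, we show that the known regularity condition is not optimal, and we find
the optimal exponent for each vector field, at every order of roughness. For a scalar
noise with a drift, we find the critical regularity of every continuous path.
It is $3/2$ for the Brownian motion.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The theory of rough paths of T.~Lyons \cite{lyons} solves the equation
\begin{equation}
\label{eq:rde}
\mathrm{d}y_t=\sum_{i=1}^d f_i(y_t)\vd x^i_t
\end{equation}
when the path $x$ and its iterated integrals have finite $p$-variation and the vector
fields are of class $\cC^\gamma$ with $\gamma>p$. A.~M.~Davie \cite{davie} showed that this
exponent cannot be lowered for the class of all $p$-rough paths.

One way to solve such a rough differential equation (RDE) is to compose approximations
of its flow \cite{davie,friz}. This procedure was made abstract by I.~Bailleul
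\cite{bailleul} and by A.~Brault and A.~Lejay \cite{brault1,brault2}, following
\cite{feyel}. Their non-linear sewing lemmas start from maps $\mu_{t,s}$ such that,
typically,
\begin{equation}
\label{eq:almost}
\nsup{\mu_{t,u}\circ\mu_{u,s}-\mu_{t,s}}\leq \omega_{s,t}^\theta
\quad\text{for } s\leq u\leq t,
\end{equation}
where $\theta>1$ and $\omega$ is a super-additive function, called a control. A similar bound on
the derivatives is used to obtain a Lipschitz flow. In \cite{lejay}, A.~Lejay isolated the
algebraic structure behind \eqref{eq:almost} and used it to look for the broadest natural
class of driving paths. This line of work was pursued in \cite{kern,bellingeri,bruned}.
The algebra changes from one construction to the next, while the analytic assumption remains
the finiteness of a $p$-variation.

Several classical facts suggest that the $p$-variation overestimates the effect of a path.
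With one noise and a drift, H.~Doss \cite{doss} and H.~Sussmann \cite{sussmann} solve
\eqref{eq:rde} for every continuous noise, with a noise vector field of class $\cC^2$.
A piece of path which is immediately retraced has no effect, however long it is \cite{hambly}.
For the linear problem of integrating a one-form, H.~Whitney \cite{whitney} and J.~Harrison
and A.~Norton \cite{harrison} need only polygonal approximations with a suitable balance between
length and area. The truncated variation of R.~\L ochowski \cite{lochowski} also measures
the length of approximations, but takes no cancellation into account.

We develop a non-linear theory which takes advantage of these cancellations. It rests on the
following principle. Suppose that the $k$-th approximate flow is a product of $O(2^{Ak})$ maps
which are smooth at the scale $r_k$. Suppose also that the errors between these maps and
those of the previous approximation add up to $O(2^{-\delta k}r_k)$ in the uniform norm.
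Then the approximations are uniformly Lipschitz and converge in $\cC^1$. Here $A$ may be as large and
$\delta>0$ as small as one wishes. The factorization may depend on $k$ and on the time interval,
and its mesh need not be small. Thus, whatever cancels at a given scale may be discarded at that scale.

In this article,
\begin{itemize}[leftmargin=2em]
\item We prove this sewing lemma (Theorem~\ref{thm:sewing}).

\item We introduce \emph{$\gamma$-signals} and show that they drive all equations with
$\cC^\gamma$ vector fields (Theorem~\ref{thm:signal}). Every weak geometric $p$-rough path with
$p<\gamma$ is a $\gamma$-signal. So are some injective paths whose $p$-variation is infinite on every
interval and for every $p$.

\item We prove a Lie-Trotter formula for continuous paths (Theorem~\ref{thm:trotter}). Record the
crossings of a grid of mesh $2^{-k}$ as a word in the free group. If the reduced words have
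length $O(2^{qk})$ with $q<2$, the corresponding products of flows converge for
$\gamma>1/(2-q)$. This exponent is optimal.

\item We find the optimal regularity for weak geometric rough paths whose components have Hölder
exponents $\alpha_1\leq\dots\leq\alpha_d$ (Theorem~\ref{thm:aniso}). Such paths were
studied by A.~Lejay and N.~Victoir \cite{lejayvictoir} and by L.~G.~Gyurk\'o \cite{gyurko}.
The best condition known to us is $f_j\in\cC^{\gamma_j}$ with
$\gamma_j>1+(1-\alpha_j)/\alpha_1$ for each $j$ (see \cite{gyurko} and \cite[Lemma~8]{yang}).
For $j=1$, this is Lyons' condition $\gamma_1>1/\alpha_1$. The true thresholds are
\begin{equation}
\label{eq:thresholds}
\gamma_1^\star=1+\max\Bigl\{\frac{1-\alpha_1}{\alpha_2},\frac{1-\alpha_2}{\alpha_1}\Bigr\},
\qquad
\gamma_j^\star=1+\frac{1-\alpha_j}{\alpha_1}\quad\text{for } j\geq2.
\end{equation}
We have $\gamma_1^\star<1/\alpha_1$ whenever $\alpha_1<\alpha_2$. For
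$(\alpha_1,\alpha_2)=(1/10,1/2)$, the threshold is $6$ instead of $10$.

\item In the Doss-Sussmann setting, we compute the threshold of each individual continuous noise
$w$. It equals $2-\sigma(w)$, where $\sigma(w)$ is the $L^1$ Besov exponent of $w$
(Theorem~\ref{thm:scalar}).
\end{itemize}

All these statements hold for every vector field at once. They differ in this respect from probabilistic
results such as \cite{matsuda}, where the vector field is fixed before the noise is drawn.
We do not treat the cases of equality in the thresholds, nor non-geometric drivers.
We do not claim that every driver of all $\cC^\gamma$ equations is a $\gamma$-signal.

Smoothing the data and compensating a loss of derivatives by interpolation is the Nash-Moser method
\cite{moser}. The telescoping of products is common to all non-linear sewing lemmas. The additional
ingredient is a bound on the high derivatives of a long product whose exponent does not depend on
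the order of differentiation. Our counterexamples use homogeneous vector fields, as do those of \cite{davie}.

\textbf{Outline.}
The sewing lemma is proved in Section~\ref{sec:sewing}. Signals and the Lie-Trotter formula are the subject of
Section~\ref{sec:signals}. We deal with rough paths of unequal regularities in
Section~\ref{sec:aniso} and with a scalar noise in Section~\ref{sec:scalar}.
Section~\ref{sec:sharp} contains the counterexamples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The sewing lemma without a control}
\label{sec:sewing}

\subsection{Setup and statement}

We set $\TT:=[0,1]$, $\uV:=\RR^m$ and $x_{s,t}:=x_t-x_s$. We write $\cCb^\gamma$ for the usual Hölder space of bounded
functions, and $\cCb^\infty$ for the intersection of these spaces. A \emph{flow} is a family
$\{\phi_{t,s}\}_{s\leq t}$ of maps of $\uV$ with $\phi_{t,t}=\id$ and
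$\phi_{t,u}\circ\phi_{u,s}=\phi_{t,s}$. Constants may depend on the dimensions without mention.

\begin{notation}[Norms at scale $r$]
For a smooth function $g$ on $\uV$ and $r>0$, we set
\[
|g|_{r,n}:=\max_{0\leq j\leq n}r^j\nsup{\dD^jg}
\quad\text{and}\quad
[g]_{r,n}:=\max_{1\leq j\leq n}r^{j-1}\nsup{\dD^jg}.
\]
We omit $r$ when $r=1$, so that $|\cdot|_1$ is the $\cC^1$ norm. The map $\hat g:=r^{-1}g(r\,\cdot)$ satisfies
$[\hat g]_n=[g]_{r,n}$ and $|\hat g|_n=r^{-1}|g|_{r,n}$. Note that $[g]_{r,n}$ is non-decreasing in $r$.
\end{notation}

\begin{hypothesis}
\label{hyp:sewing}
We are given flows $\phi^k$, $k\geq0$, of smooth maps, scales $1\geq r_0\geq r_1\geq\dots>0$,
constants $A,\delta>0$ and $K_0,K_1,\dotsc$, and a sequence $\omega_k\to0$, with the following properties.
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item\label{H1} For any $k\geq1$, any $[s,t]\subset\TT$ has a partition into at most $K_02^{Ak}$ intervals
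$[u,v]$ such that
\begin{gather*}
[\phi^k_{v,u}]_{r_k,n}+[\phi^{k-1}_{v,u}]_{r_k,n}\leq K_n\quad\text{for all }n\geq1,\\
\sum_{[u,v]}\nsup{\phi^k_{v,u}-\phi^{k-1}_{v,u}}\leq K_0\,2^{-\delta k}r_k.
\end{gather*}
\item\label{H2} For any $k,n\geq1$, there is $h_{k,n}>0$ such that
\[
\nsup{\phi^k_{t,s}-\id}+[\phi^k_{t,s}-\id]_{r_k,n}\leq K_n\omega_k\quad\text{when }t-s\leq h_{k,n}.
\]
\end{enumerate}
\end{hypothesis}

We call the sum in \ref{H1} the \emph{defect}. No lower bound on $h_{k,n}$ is required.

\begin{theorem}[Sewing lemma]
\label{thm:sewing}
Assume Hypothesis~\ref{hyp:sewing}. For any $n\geq1$, there exist $k_0$ and $C$ such that
\begin{equation}
\label{eq:sewing}
[\phi^k_{t,s}]_{r_k,n}\leq C
\quad\text{and}\quad
|\phi^{k+1}_{t,s}-\phi^k_{t,s}|_1\leq C2^{-\delta k/4}
\quad\text{for }k\geq k_0,\ s\leq t.
\end{equation}
Hence $\phi^k$ converges in $\cC^1$, uniformly in $(s,t)$, to a flow $\phi$ of $\cC^1$ diffeomorphisms.
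Moreover, $|\phi_{t,s}-\id|_1\to0$ uniformly as $t-s\to0$.

The index $k_0$ depends only on $n$, $A$, $\delta$, $(K_j)$ and $(\omega_k)$. The bounds \eqref{eq:sewing} require
\ref{H2} only for $k=k_0$, and $C$ depends only on the same data and on $(h_{k_0,j})_j$.
\end{theorem}

\subsection{The stability of long products}

We use the Landau-Kolmogorov inequality
\begin{equation}
\label{eq:LK}
\nsup{\dD^jg}\leq C_b\nsup{g}^{1-j/b}\nsup{\dD^bg}^{j/b}\quad\text{for }0\leq j\leq b.
\end{equation}
We also use that, if $[\cdot]_n\leq K$ for each of the four maps $\chi,\chi',\psi,\psi'$, then
\begin{equation}
\label{eq:comp}
|(\chi\circ\psi'-\chi\circ\psi)\circ\chi'|_{n-1}\leq C_{n,K}|\psi'-\psi|_{n-1}.
\end{equation}
This follows from the chain rule and from
$\chi\circ\psi'-\chi\circ\psi=\int_0^1\dD\chi(\psi+\theta(\psi'-\psi))(\psi'-\psi)\vd\theta$.

\begin{lemma}
\label{lem:product}
Let $n\geq3$ and $K\geq1$. There exist $\epsilon_n\in(0,1)$, depending only on $n$, and $C_0\geq1$, depending only on $n$ and $K$,
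with the following property. Let $\psi_i,\psi'_i$, $1\leq i\leq N$, be smooth maps with
$[\psi_i]_{n(n+1)}\leq K$ and $[\psi'_i]_{n(n+1)}\leq K$. For $0\leq i\leq j\leq N$, set
$\Psi_{j,i}:=\psi_j\circ\dots\circ\psi_{i+1}$, and define $\Psi'_{j,i}$ similarly. Set
\[
e:=\sum_{i=1}^N\nsup{\psi'_i-\psi_i}\quad\text{and}\quad\Theta:=C_0\,e^{1/2}N^{3/n}.
\]
If $\Theta\leq\epsilon_n/2$ and $[\Psi_{j,i}-\id]_n\leq\epsilon_n/2$ for all $i\leq j$, then
$|\Psi'_{j,i}-\Psi_{j,i}|_n\leq\Theta$ for all $i\leq j$.
\end{lemma}

\begin{proof}
\emph{Choice of $\epsilon_n$.}
Set $M(\psi):=1+\max_{n<l\leq2n}\nsup{\dD^l\psi}$. We claim that for $\epsilon_n$ small enough,
\begin{equation}
\label{eq:high}
M(\chi\circ\psi)\leq2M(\chi)+2M(\psi)\quad\text{when }[\chi-\id]_n,\ [\psi-\id]_n\leq\epsilon_n.
\end{equation}
Let $n<l\leq 2n$. By the Faà di Bruno formula, $\dD^l(\chi\circ\psi)$ is a sum of terms
$\dD^j\chi(\psi)(\dD^{l_1}\psi,\dots,\dD^{l_j}\psi)$ with $l_1+\dots+l_j=l$. Since
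$(j-1)+\sum_i(l_i-1)=l-1<2n$, each term has at most one factor of order greater than $n$.
The terms $j=1$ and $j=l$ occur once. They are bounded by $(1+\epsilon_n)M(\psi)$ and
$(1+\epsilon_n)^{2n}M(\chi)$. Any other term has at least two factors of order at least $2$. One of them has order at most $n$,
and is thus bounded by $\epsilon_n$. These terms add up to at most $C_n\epsilon_n(M(\chi)+M(\psi))$, which proves~\eqref{eq:high}.

\emph{Induction.}
We argue by induction on $j-i$, the case $j=i$ being trivial. By the induction hypothesis, every product
of fewer than $j-i$ consecutive factors, in either family, satisfies $[\,\cdot-\id]_n\leq\epsilon_n$. We use the hypothesis only in this form,
so that the constants $C$ below depend only on $n$ and $K$.

Cutting the products into halves repeatedly and using \eqref{eq:high}, we get
\begin{equation}
\label{eq:high2}
M(\Psi_{j,i})+M(\Psi'_{j,i})\leq 2(1+K)\,4^{\lceil\log_2N\rceil}\leq CN^2.
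\end{equation}
Set $\nu:=n/(n+1)$. As $e\leq1$, \eqref{eq:LK} with $b=n(n+1)$ gives
$|\psi'_l-\psi_l|_{n-1}\leq C\nsup{\psi'_l-\psi_l}^\nu$. We apply \eqref{eq:comp} to each term of
\[
\Psi'_{j,i}-\Psi_{j,i}=\sum_{l=i+1}^j(\Psi_{j,l}\circ\psi'_l-\Psi_{j,l}\circ\psi_l)\circ\Psi'_{l-1,i}.
\]
With the Hölder inequality, this yields
\begin{equation}
\label{eq:low}
|\Psi'_{j,i}-\Psi_{j,i}|_{n-1}\leq Ce^\nu N^{1-\nu}.
\end{equation}
Finally, we apply \eqref{eq:LK} to $\dD^{n-1}(\Psi'_{j,i}-\Psi_{j,i})$ with $b=n+1$. By \eqref{eq:high2} and \eqref{eq:low},
\[
\nsup{\dD^n(\Psi'_{j,i}-\Psi_{j,i})}\leq C(e^\nu N^{1-\nu})^\nu N^{2(1-\nu)}.
\]
Since $\nu^2\geq1/2$ and $1-\nu\leq1/n$, we obtain $|\Psi'_{j,i}-\Psi_{j,i}|_n\leq Ce^{1/2}N^{3/n}$.
The induction closes with $C_0:=\max\{C,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sewing}]
We may assume that $n\geq\max\{3,12A/\delta\}$. We apply Lemma~\ref{lem:product} to the maps
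$\phi^{k-1}_{v,u}$ (as $\psi_i$) and $\phi^k_{v,u}$ (as $\psi_i'$) of \ref{H1}, rescaled by $g\mapsto r_k^{-1}g(r_k\,\cdot)$.
Then $e\leq K_02^{-\delta k}$ and $N\leq K_02^{Ak}$, so that $\Theta\leq C_12^{-\delta k/4}$ with $C_1$ independent of $k$.
Choose $k_0\geq 1$ such that
\[
K_n\omega_{k_0}+\sum_{j>k_0}C_12^{-\delta j/4}\leq\epsilon_n/2,
\]
and set $h:=h_{k_0,n}$. We claim that
\begin{equation}
\label{eq:induction}
[\phi^k_{t,s}-\id]_{r_k,n}\leq K_n\omega_{k_0}+\sum_{k_0<j\leq k}C_12^{-\delta j/4}
\quad\text{for }k\geq k_0,\ t-s\leq h.
\end{equation}
For $k=k_0$, this is \ref{H2}. Assume it for $k-1$ and let $t-s\leq h$. The products $\Psi_{j,i}$ are rescaled
increments of $\phi^{k-1}$ over subintervals of $[s,t]$. As $r_k\leq r_{k-1}$, the assumptions of
Lemma~\ref{lem:product} hold. Therefore
\begin{equation}
\label{eq:step}
r_k^{-1}|\phi^k_{t,s}-\phi^{k-1}_{t,s}|_{r_k,n}\leq C_12^{-\delta k/4},
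\end{equation}
which proves \eqref{eq:induction} for $k$.

An arbitrary interval is a union of at most $1+1/h$ intervals of length at most $h$. The chain rule and \eqref{eq:induction} give the first
bound in \eqref{eq:sewing}. Telescoping and using \eqref{eq:comp} in the rescaled variables, we extend \eqref{eq:step} to all $s\leq t$,
with a larger constant and with $n-1$ in place of $n$. As $r_k\leq 1$, the second bound follows.

The limit $\phi$ is clearly a flow. For $k\geq k_0$ and $t-s\leq h_{k,1}$, we have
$|\phi_{t,s}-\id|_1\leq K_1\omega_k+C2^{-\delta k/4}$. Hence $|\phi_{t,s}-\id|_1\to0$ as $t-s\to 0$. In particular,
$\phi_{t,s}$ is a diffeomorphism for small $t-s$, and then for all $s\leq t$ by composition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flows of differential equations controlled by signals}
\label{sec:signals}

\subsection{Polygons and smoothed vector fields}

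\begin{notation}[Polygons]
Let $\cP$ be the group of polygonal paths of $\RR^d$ up to translation, reparametrization and erasure of
backtracking. It is the free product of the lines through the origin. We denote by $|g|$ the length of the reduced
representative of $g\in\cP$. A \emph{loop} is an element whose two ends coincide. For Lipschitz vector fields
$f=(f_1,\dots,f_d)$, we denote by $\Phi[f,g]:\uV\to\uV$ the solution map of the ordinary differential equation (ODE)
\eqref{eq:rde} along $g$. Thus $\Phi[f,gg']=\Phi[f,g']\circ\Phi[f,g]$.
\end{notation}

\begin{notation}[Smoothing]
Fix a Schwartz kernel whose Fourier transform equals $1$ near the origin. Given scales $r_k=2^{-\theta k}$ with $\theta>0$, we denote by
$f^k$ the convolution of $f$ with this kernel at scale $r_k$. If $f$ lies in a bounded subset of $\cCb^\gamma$, then so do the $f^k$, they converge
uniformly to $f$, and
\begin{equation}
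\label{eq:moll}
|\dD^jf^k|_{r_k,n}\leq Cr_k^{\min\{0,\gamma-j\}},
\qquad
|\dD^j(f^k-f^{k-1})|_{r_k,n}\leq Cr_k^{\gamma-j},
\end{equation}
for all $j,n\geq 0$, with constants independent of $k$.
\end{notation}

\begin{lemma}
\label{lem:ode}
Let $f,f'\in\cCb^\infty$ satisfy $|\dD f|_{r,n}+|\dD f'|_{r,n}\leq B_n$ for all $n$, and let $|g|\leq K$. Then
\[
[\Phi[f,g]-\id]_{r,n}\leq C_n|g|
\quad\text{and}\quad
|\Phi[f,g]-\Phi[f',g]|_{r,n}\leq C_n|g|\,|f-f'|_{r,n},
\]
where $C_n$ depends only on $n$, $K$ and $(B_j)$.
\end{lemma}

\begin{proof}
Replacing $f$ by $r^{-1}f(r\,\cdot)$, and similarly for $f'$, reduces the statement to $r=1$. We then apply the Gronwall lemma to the successive
variational equations, which involve only derivatives of $f$ and $f'$ of order at least one.
\end{proof}

For $\gamma\geq1$, this lemma applies to $f^k$ and $f^{k-1}$ at scale $r_k$, uniformly in $k$.

\begin{definition}[Cost of a loop]
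Let $\gamma>1$, and let $g$ be a loop whose reduced representative $y$ starts from $0$. Set
$\area(g):=\int|y\wedge\mathrm{d}y|$. We define $c_\gamma(g):=\min\{\area(g),|g|^{\gamma+1}\}$ if the iterated integrals of $g$ of orders
$1,\dots,\lceil\gamma\rceil$ vanish, and $c_\gamma(g):=\area(g)$ otherwise.
\end{definition}

\begin{lemma}
\label{lem:loop}
For $f\in\cCb^\infty$ and a loop $g$ with $|g|\leq K$, we have $\nsup{\Phi[f,g]-\id}\leq Cc_\gamma(g)$, where $C$ depends only on
$K$, $\gamma$ and $\|f\|_{\cCb^\gamma}$.
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, let $z$ solve $\mathrm{d}z=\theta\sum_if_i(z)\vd y^i$ from a fixed point, and set
$\xi:=\partial_\theta z-\sum_jf_j(z)y^j$. Then $\xi$ starts from $0$ and
\[
\mathrm{d}\xi=\theta\sum_i\dD f_i(z)\,\xi\vd y^i+\theta\sum_{i,j}(\dD f_i\cdot f_j-\dD f_j\cdot f_i)(z)\,y^j\vd y^i.
\]
By antisymmetry and the Gronwall lemma, $|\xi|\leq C\area(g)$. At the end of the loop, $\xi=\partial_\theta z$. Integrating in $\theta$ gives the
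bound by the area.

Next, let $n:=\lceil\gamma\rceil$. In the Taylor expansion of $\Phi[f,g]$ in iterated integrals, the coefficients of order $n$ are
$(\gamma+1-n)$-Hölder, with norms controlled by $\|f\|_{\cCb^\gamma}$. The remainder is thus at most $C|g|^n|g|^{\gamma+1-n}$. This gives the other bound.
\end{proof}

\subsection{Differential equations driven by signals}

\begin{definition}[Signal]
Let $\gamma>1$ and $x:\TT\to\RR^d$. A \emph{$\gamma$-signal} above $x$ is a sequence of maps $X^k:\TT\to\cP$, $k\geq 0$, such that
$X^k_{s,t}:=(X^k_s)^{-1}X^k_t$ has total displacement $x_{s,t}$, and such that the following holds for some
$K,A,\epsilon,h_k>0$, some sequence $\omega_k\to0$ and some $\lambda$ with
\begin{equation}
\label{eq:balance}
0\leq\lambda<(\gamma-1)\epsilon.
\end{equation}
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item\label{S1} For any $k\geq1$, any $[s,t]\subset\TT$ has a partition into at most $K2^{Ak}$ intervals $[u,v]$ such that
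$|X^k_{u,v}|+|X^{k-1}_{u,v}|\leq K$,
\[
\sum_{[u,v]}|X^k_{u,v}|\leq K2^{\lambda k}
\quad\text{and}\quad
\sum_{[u,v]}c_\gamma\bigl(X^k_{u,v}(X^{k-1}_{u,v})^{-1}\bigr)\leq K2^{-\epsilon k}.
\]
\item\label{S2} $|X^k_{s,t}|\leq\omega_k$ when $t-s\leq h_k$.
\end{enumerate}
\end{definition}

Like a rough path, a signal is an enhancement of $x$, and the flow it generates may depend on this enhancement.

\begin{theorem}
\label{thm:signal}
Let $(X^k)$ be a $\gamma$-signal and let $f\in\cCb^\gamma$. Then $\Phi[f,X^k_{s,t}]$ converges in $\cC^1$ to a flow $\phi_{t,s}$
of $\cC^1$ diffeomorphisms. The convergence has a geometric rate. It is uniform in $(s,t)$ and over bounded subsets of $\cCb^\gamma$,
on which the Lipschitz constants of the $\phi_{t,s}$ are bounded.
\end{theorem}

\begin{proof}
By \eqref{eq:balance}, we may choose $\theta$ with $\lambda/(\gamma-1)<\theta<\epsilon$. Set $r_k:=2^{-\theta k}$ and
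$\phi^k_{t,s}:=\Phi[f^k,X^k_{s,t}]$. Lemma~\ref{lem:ode} gives \ref{H2} and the first bound in \ref{H1}.

To pass from $\phi^k_{v,u}$ to $\phi^{k-1}_{v,u}$, we first replace $f^k$ by $f^{k-1}$. The error is at most $C|X^k_{u,v}|r_k^\gamma$.
We then write, with $g:=X^k_{u,v}(X^{k-1}_{u,v})^{-1}$,
\[
\Phi[f^{k-1},X^k_{u,v}]=\phi^{k-1}_{v,u}\circ\Phi[f^{k-1},g],
\]
and we use Lemma~\ref{lem:loop}. The defect is therefore at most
\[
C(2^{\lambda k}r_k^\gamma+2^{-\epsilon k})\leq C2^{-\delta k}r_k
\quad\text{with }\delta:=\min\{(\gamma-1)\theta-\lambda,\ \epsilon-\theta\}>0.
\]
By Theorem~\ref{thm:sewing}, $\phi^k$ converges to a flow $\phi$.

It remains to remove the smoothing. Fix $l\geq k_0$. The flows $\Phi[f^k,X^{\min\{k,l\}}_{s,t}]$ satisfy \ref{H1} with the same constants,
using the partitions of level $l$ when $k>l$. They also satisfy \ref{H2} for $k=k_0$, and they converge to $\Phi[f,X^l_{s,t}]$ as $k\to\infty$. Hence \eqref{eq:sewing} gives
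$|\Phi[f,X^l_{s,t}]-\phi^l_{t,s}|_1\leq C2^{-\delta l/4}$.
\end{proof}

\begin{example}[Rough paths]
Let $\bx$ be a weak geometric $p$-rough path with $p<\gamma$. After a time change, it is $1/p$-Hölder. We extend it up to order $\lceil\gamma\rceil$.
By the ball-box theorem, there are polygons $\Gamma_{s,t}$ with iterated integrals $\bx_{s,t}$ up to this order and
$|\Gamma_{s,t}|\leq C(t-s)^{1/p}$. With $t_i:=i2^{-k}$ and $t_j\leq t<t_{j+1}$, set
\[
X^k_t:=\Gamma_{t_0,t_1}\dotsb\Gamma_{t_{j-1},t_j}\Gamma_{t_j,t}.
\]
For $v-u\leq2^{-k}$, the polygons $X^k_{u,v}$ and $X^{k-1}_{u,v}$ have length $O(2^{-k/p})$ and the same iterated integrals $\bx_{u,v}$.
Thus \ref{S1} and \ref{S2} hold with $\lambda=1-1/p$ and $\epsilon=(\gamma+1)/p-1$. Condition \eqref{eq:balance} is then equivalent to $\gamma>p$.
The maps $\Phi[f,X^k_{0,t}]$ form a geodesic scheme in the sense of \cite[Chapter~10]{friz}, so that $\phi$ is the flow of the RDE.
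\end{example}

\begin{example}[A signal which is nowhere a rough path]
Let $d\geq2$ and $x_t:=te_1+\sum_{k\geq1}T_k(t)v_k$, where $v_k$ runs cyclically through $e_2,\dots,e_d$. Let $x^k$ be the $k$-th partial sum.
The $T_k$ are tent functions, grouped in successive generations. The $j$-th generation consists of $M_j:=\lceil\exp(1/H_j)\rceil$ tents of
height $H_j$, with disjoint supports and evenly spaced centers, where $H_1:=1$ and $H_{j+1}:=2^{-(M_1+\dots+M_j)}$.
The support $I_k$ of $T_k$ is taken so short that $x^{k-1}$ has length at most $2^{-k}$ on it.

The path $x$ is continuous and injective. Since $M_jH_j^p\to\infty$, each of its last $d-1$ components has infinite $p$-variation on every interval, for every $p$.

Let $X^k_t$ be $x^k|_{[0,t]}$ followed by the segment from $x^k_t$ to $x_t$. Then \ref{S2} holds. We cut $[s,t]$ at the ends of $I_k$, and we cut the part outside $I_k$ into
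$O(k)$ intervals on which $x^k$ has length at most $1$. On these intervals, $X^k_{u,v}=X^{k-1}_{u,v}$. On $I_k$, we have
$|x-x^k|\leq2^{1-k}$. The only non-trivial loop in \ref{S1} therefore has length $O(1)$, and its projection orthogonal to $v_k$ has length $O(2^{-k})$.
Its area is $O(2^{-k})$. Thus \ref{S1} holds with $\epsilon=1$ and any $\lambda>0$, and $(X^k)$ is a $\gamma$-signal for every $\gamma>1$.
\end{example}

\subsection{The Lie-Trotter formula for continuous paths}

A continuous path $x:\TT\to\RR^d$ is \emph{in general position} if no point $x_t$ has two dyadic coordinates. For such a path, set
$c^k_t:=\lfloor2^kx_t\rfloor\in\ZZ^d$. On any short enough interval, $c^k$ takes either one value or two neighbouring values.

Along a fine partition of $[s,t]$, $c^k$ is therefore a nearest-neighbour walk with pauses. Its steps spell a word in the letters $e_1^{\pm1},\dots,e_d^{\pm1}$.
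Refining the partition only inserts backtracking, so that the reduced word $W^k_{s,t}$ in the free group is well defined. It satisfies
$W^k_{s,u}W^k_{u,t}=W^k_{s,t}$. We write $\#W^k_{s,t}$ for its number of letters.

The \emph{Lie-Trotter product} $\Pi^k_{t,s}$ is obtained by replacing each letter $e_i^{\pm1}$ of $W^k_{s,t}$ by the map $\exp(\pm2^{-k}f_i)$, and by applying these maps in chronological order.

\begin{theorem}
\label{thm:trotter}
Let $x$ be a continuous path in general position. Assume that for some $1\leq q<2$,
\begin{equation}
\label{eq:words}
\sup_{s\leq t}\#W^k_{s,t}=O(2^{qk}).
\end{equation}
If $f\in\cCb^\gamma$ with $\gamma>1/(2-q)$, then the products $\Pi^k_{t,s}$ are uniformly Lipschitz. They converge, uniformly in time and space, to a flow of $\cC^1$ diffeomorphisms.
\end{theorem}

\begin{proof}
Let $X^k_t$ be the lattice path with steps of size $2^{-k}$ spelled by $W^k_{0,t}$, followed by the segment from $2^{-k}c^k_t$ to $x_t$. Then
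$|X^k_{s,t}|\leq C2^{-k}(1+\#W^k_{s,t})$, which gives \ref{S2}.

Along a fine partition of $[s,t]$, $W^k_{s,\cdot}$ is a walk on the Cayley tree of the free group. It must visit the successive prefixes of $W^k_{s,t}$, and the first visits occur in this order.
The first visits to the proper prefixes cut $[s,t]$ into $O(2^{qk})$ intervals $[u,v]$ with $\#W^k_{u,v}\leq1$.

We have $c^{k-1}=\lfloor c^k/2\rfloor$. The map $c\mapsto\lfloor c/2\rfloor$ sends a step to a step or a pause, and a backtrack to a backtrack or a pause. Hence
$\#W^{k-1}_{u,v}\leq\#W^k_{u,v}\leq 1$. Both $X^k_{u,v}$ and $X^{k-1}_{u,v}$ have length $O(2^{-k})$, and the loop they form has area $O(4^{-k})$.
Thus \ref{S1} holds with $\lambda=q-1$ and $\epsilon=2-q$, and \eqref{eq:balance} is equivalent to $\gamma>1/(2-q)$.

Theorem~\ref{thm:signal} applies. Finally, $\Pi^k_{t,s}$ is obtained by composing $\Phi[f,X^k_{s,t}]$ on both sides with maps within $O(2^{-k})$ of the identity in $\cC^1$.
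\end{proof}

\begin{remark}
If the assumptions hold for almost every translate of $x$, then almost all translates give the same flow. Indeed, a translation by a dyadic vector does not change $W^k$ for large $k$.
A measurable function which is invariant under a dense set of translations is almost everywhere constant.
\end{remark}

\begin{remark}
Condition \eqref{eq:words} depends on the coordinate axes, but it is preserved by any continuous change of time, even a non-monotone one.
If $x$ is $1/p$-Hölder with $p<q<2$, it holds for almost every translate. To see this, translate $x$ by a uniform random vector of $[0,1]^d$.
Call a dyadic time interval bad if the values of $c^k$ on it are not contained in a pair of neighbours.
An interval of length $2^{-j}$ is bad with probability at most $C\min\{1,4^k2^{-2j/p}\}$, so that the expected number of bad intervals is $O(2^{pk})$.
Each maximal dyadic interval which is not bad contributes at most one letter. We conclude with the Borel-Cantelli lemma.
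\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to rough paths with unequal regularities}
\label{sec:aniso}

\subsection{Setup and statement}

\begin{notation}
Let $d\geq2$, $0<\alpha_1\leq\dots\leq\alpha_d\leq1$ and $P:=\lfloor1/\alpha_1\rfloor$. For a word $I=i_1\dotsb i_n$, set
$\alpha_I:=\alpha_{i_1}+\dots+\alpha_{i_n}$. We denote by $\cR_K$ the set of weak geometric $(1/\alpha_1)$-rough paths whose components satisfy
\[
|\bx^I_{s,t}|\leq K(t-s)^{\alpha_I}\quad\text{for all }s\leq t\text{ and all words $I$ of length }1,\dots,P.
\]
\end{notation}

A general control reduces to $t-s$ by a time change. If $v-u\leq\tau$, the rough path
\begin{equation}
\label{eq:rescale}
\hat\bx^I_{s,t}:=\tau^{-\alpha_I}\bx^I_{u+s(v-u),\,u+t(v-u)}
\end{equation}
also belongs to $\cR_K$.

We use the classical theory for vector fields in $\cCb^\infty$ \cite[Chapters~10 and~11]{friz}. The RDE \eqref{eq:rde} then has a smooth flow $\phi[f,\bx]$.
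This flow obeys the ordinary change of variables formula, and it depends continuously on $\bx\in\cR_K$ for the uniform topologies. Moreover,
\begin{equation}
\label{eq:classical}
\begin{gathered}
[\phi_{t,s}[f,\bx]]_n\leq C,\qquad\nsup{\phi_{t,s}[f,\bx]-\id}\leq C(t-s)^{\alpha_1},\\
\nsup{\phi_{t,s}[f,\bx]-\phi_{t,s}[f',\bx]}\leq C|f-f'|_{P+1},
\end{gathered}
\end{equation}
where $C$ depends only on $n$, $K$, $\alpha_1$ and the norms $|\cdot|_{n+P+1}$ of the vector fields. By \eqref{eq:LK} and \eqref{eq:classical},
any sequence of such flows satisfies \ref{H2} with $\omega_k=2^{-k}$, with $h_{k,n}$ depending only on the bounds on the $k$-th vector fields, on $K$ and on $k,n,\alpha_1$.

Recall the exponents $\gamma_j^\star$ from \eqref{eq:thresholds}.

\begin{theorem}
\label{thm:aniso}
Let $\gamma_j>\gamma_j^\star$ for $j=1,\dots,d$, and let $\mathcal{F}:=\prod_j\cCb^{\gamma_j}$. The map $(f,\bx)\mapsto\phi[f,\bx]$ has a unique extension to
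$\mathcal{F}\times\cR_K$ with the following property: if a sequence of vector fields, bounded in $\mathcal{F}$, and a sequence in $\cR_K$ converge uniformly to $f$ and $\bx$,
then the flows converge to $\phi[f,\bx]$ in $\cC^1$, uniformly in $(s,t)$.

The extension is a flow of $\cC^1$ diffeomorphisms, whose Lipschitz constants are bounded in terms of $K$, $\|f\|_{\mathcal{F}}$ and the exponents.
When $\bx$ is the natural lift of a Lipschitz path, it is the flow of the ODE.
\end{theorem}

By Proposition~\ref{prop:sharp1} below, the conclusion fails as soon as $1<\gamma_j<\gamma_j^\star$ for a single index $j$.

Let $\mathcal{E}_{t,s}$ be the Euler scheme of order $P$ built from $f$ and $\bx_{s,t}$. Following \cite{davie,lejay}, a \emph{D-solution} is a path with
$|y_t-\mathcal{E}_{t,s}(y_s)|\leq C(t-s)^\theta$ for some $C$ and some $\theta>1$.

\begin{corollary}
\label{cor:unique}
Assume in addition that $\min_j\gamma_j>1/\alpha_1-1$. Then $t\mapsto\phi_{t,0}[f,\bx](a)$ is the only D-solution starting from $a$.
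\end{corollary}

\subsection{Equations whose coefficients depend on the roughest component}

Fix non-integer exponents $\kappa_j>(1-\alpha_j)/\alpha_1$ for $j\geq2$. For $U=(U_2,\dots,U_d)$ with $U_j\in\cCb^\infty(\RR\times\uV,\uV)$, set
\[
\langle U\rangle_n:=\max_{j\geq2}\,\max_{l\leq n}\,\sup_{a\in\uV}\|\dD_a^lU_j(\cdot,a)\|_{\cCb^{\kappa_j}(\RR)}.
\]
Let $\chi[U]$ be the flow of
\[
\mathrm{d}\zeta_t=\sum_{j\geq2}U_j(x^1_{0,t},\zeta_t)\vd x^j_t.
\]
This is an RDE on $\RR\times\uV$ with smooth vector fields, the first of which is $\partial_h$.

\begin{lemma}
\label{lem:unit}
Let $\bx\in\cR_K$ and $0<\eta\leq1$. If $\langle U\rangle_n\leq B_n$ and $\langle U'-U\rangle_n\leq\eta B_n$ for all $n$, then
\[
[\chi_{1,0}[U]]_n\leq C_n\quad\text{and}\quad\nsup{\chi_{1,0}[U']-\chi_{1,0}[U]}\leq C\eta.
\]
The constants depend only on $n$, $K$, $(B_l)$ and the exponents.
\end{lemma}

\begin{proof}
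Let $U^k$ be obtained by smoothing $U$ at scale $2^{-k}$ in its first variable only. We apply Theorem~\ref{thm:sewing} to the flows $\chi[U^k]$, with $r_k=1$.

Set $\tau:=2^{-k/\alpha_1}$, and cut $[s,t]$ into at most $1+1/\tau$ intervals $[u,v]$ of length at most $\tau$. On $[u,v]$, the equation is driven by the rough path \eqref{eq:rescale}, with the vector fields
\[
\partial_h\quad\text{and}\quad(h,a)\mapsto\tau^{\alpha_j}U^k_j(x^1_{0,u}+2^{-k}h,a),\quad j\geq2.
\]
By \eqref{eq:moll}, each norm $|\cdot|_n$ of these vector fields is bounded uniformly in $k$. When $U^k$ is replaced by $U^{k-1}$, the $j$-th one changes by $O(\tau^{\alpha_j+\alpha_1\kappa_j})$ in each of these norms.
Since $\alpha_j+\alpha_1\kappa_j>1$, \eqref{eq:classical} gives \ref{H1}.
Hence $[\chi_{1,0}[U^k]]_n\leq C_n$ for large $k$. As $U$ is smooth, $\chi[U^k]$ converges uniformly to $\chi[U]$, which proves the first bound.

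For the second bound, we add a constant coordinate $\theta\in\RR$ to the state, and we apply the first bound to $U+\eta^{-1}\sin(\theta)(U'-U)$.
The solution is then Lipschitz in $\theta$. It remains to compare $\theta=0$ with $\theta=\arcsin\eta$.
\end{proof}

\subsection{The Doss-Sussmann transform on short intervals}

Applied on the whole time interval, the Doss-Sussmann transform loses one derivative. We restart it on intervals so short that the other components move by $O(r_k)$.

\begin{notation}
Let $f_j\in\cCb^{\gamma_j}$ with $1<\gamma_j\leq\gamma_1$, and let $r:=r_k:=2^{-k}$. We set $E^k_h:=\exp(hf^k_1)$. For a vector field $Y$, we denote by
$(E^k_h)^*Y:=(\dD E^k_{-h}\cdot Y)\circ E^k_h$ its pull-back. For $j\geq2$, we set $Z^k_j(h,\cdot):=(E^k_h)^*f^k_j$.
\end{notation}

\begin{lemma}
\label{lem:pull}
For $h$ in a bounded set and all $l,n\geq0$,
\[
|\partial_h^lZ^k_j(h,\cdot)|_{r,n}\leq Cr^{\min\{0,\gamma_j-l\}}.
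\]
Moreover, $Z^k_j-Z^{k-1}_j=\Delta'+\Delta''$ with
\[
|\partial_h^l\Delta'|_{r,n}\leq Cr^{\gamma_j-l},\qquad
|\Delta''|_{r,n}\leq C|h|r^{\gamma_1-1},\qquad
|\partial_h^l\Delta''|_{r,n}\leq Cr^{\gamma_1-l}\ \text{ for }l\geq1.
\]
The constants do not depend on $k$, and are uniform over bounded sets of vector fields.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ode}, $[E^k_h]_{r,n}\leq C$ and $r^{-1}|E^k_h-E^{k-1}_h|_{r,n}\leq C|h|r^{\gamma_1-1}$ for every $n$. The chain rule in the rescaled variables gives
\begin{equation}
\label{eq:pull}
|(E^k_h)^*Y|_{r,n}\leq C|Y|_{r,n},\qquad
|(E^k_h)^*Y-(E^{k-1}_h)^*Y|_{r,n}\leq C|h|r^{\gamma_1-1}|Y|_{r,n+1}.
\end{equation}
Write $\ad_k$ for the Lie bracket with $f^k_1$, so that $\partial_h^l(E^k_h)^*Y=(E^k_h)^*\ad_k^lY$. The field $\ad_k^lY$ is a sum of products of derivatives of $Y$ and of $l$ copies of $f_1^k$, of total order $l$.
Hence \eqref{eq:moll} gives
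\begin{gather*}
|\ad_k^lf^k_j|_{r,n}\leq Cr^{\min\{0,\gamma_j-l\}},\qquad
|\ad_k^l(f^k_j-f^{k-1}_j)|_{r,n}\leq Cr^{\gamma_j-l},\\
|(\ad_k^l-\ad_{k-1}^l)f^{k-1}_j|_{r,n}\leq Cr^{\gamma_1-l}.
\end{gather*}
The last quantity vanishes for $l=0$. Set $\Delta':=(E^k_h)^*(f^k_j-f^{k-1}_j)$. Then
\[
\partial_h^l\Delta''=(E^k_h)^*(\ad_k^l-\ad_{k-1}^l)f^{k-1}_j+\bigl((E^k_h)^*-(E^{k-1}_h)^*\bigr)\ad_{k-1}^lf^{k-1}_j.
\]
All the bounds follow from \eqref{eq:pull}, since $\min\{0,\gamma_j-l\}\geq1-l$ for $l\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aniso}]
As $\gamma_j^\star\leq\gamma_1^\star$, we may assume that $\gamma_j\leq\gamma_1$. For $j\geq2$, choose a non-integer $\kappa_j$ with
$(1-\alpha_j)/\alpha_1<\kappa_j<\gamma_j-1$. Set
\[
\delta:=\min\Bigl\{\gamma_1-1-\frac{1-\alpha_1}{\alpha_2},\ \min_{j\geq2}(\gamma_j-1-\kappa_j)\Bigr\}>0.
\]
We check \ref{H1} for $\phi^k:=\phi[f^k,\bx]$ and $r=r_k=2^{-k}$.

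\emph{Reduction to Lemma~\ref{lem:unit}.}
Set $\tau:=r^{1/\alpha_2}$ and $H:=\tau^{\alpha_1}$, so that $\tau^{\alpha_j}\leq r\leq H\leq1$ for $j\geq2$.
Cut $[s,t]$ into at most $1+1/\tau$ intervals $[u,v]$ of length at most $\tau$. Let $\beta$ be a smooth function with compact support, equal to $1$ on $[-K,K]$.
For $i\in\{k-1,k\}$, set
\[
U^i_j(h,a):=\beta(h)\,\tau^{\alpha_j}r^{-1}Z^i_j(Hh,ra).
\]
The change of variables $y_t=E^i_{x^1_{u,t}}(r\zeta_t)$ shows that
\begin{equation}
\label{eq:doss}
\phi^i_{v,u}(a)=E^i_{x^1_{u,v}}\bigl(r\,\chi_{1,0}[U^i](a/r)\bigr),
\end{equation}
where $\chi$ is driven by the rough path \eqref{eq:rescale}.

\emph{Smoothness at scale $r$.}
As $\lceil\kappa_j\rceil<\gamma_j$, Lemma~\ref{lem:pull} gives $\langle U^i\rangle_n\leq C_n$. By \eqref{eq:doss} and Lemmas~\ref{lem:ode} and~\ref{lem:unit}, $[\phi^i_{v,u}]_{r,n}\leq C_n$.

\emph{The defect.}
Set $\Lambda:=H/r\geq1$. Consider $\beta(h)\Delta'(Hh,ra)$, $\beta(h)\Delta''(Hh,ra)$ and their derivatives in $a$. By Lemma~\ref{lem:pull}, their $\cCb^l$ norms in $h$ are
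$O(r^{\gamma_j}\Lambda^l)$ and $O(r^{\gamma_1}\Lambda^{\max\{l,1\}})$ respectively. By interpolation, the same bounds hold with $\kappa_j$ in place of $l$. Therefore
\begin{align*}
\langle U^k-U^{k-1}\rangle_n
&\leq C_n\max_{j\geq2}\tau^{\alpha_j}r^{-1}\bigl(r^{\gamma_j}\Lambda^{\kappa_j}+r^{\gamma_1}\Lambda\bigr)\\
&\leq C_n\max_{j\geq2}\bigl(\tau^{\alpha_j+\alpha_1\kappa_j}r^{\gamma_j-1-\kappa_j}+Hr^{\gamma_1-1}\bigr)
\leq C_n\tau r^\delta.
\end{align*}
In the last step, we used $\alpha_j+\alpha_1\kappa_j>1$ and $H=\tau r^{-(1-\alpha_1)/\alpha_2}$.
With \eqref{eq:doss}, Lemma~\ref{lem:ode} and Lemma~\ref{lem:unit} for $\eta=\tau r^\delta$,
\[
\nsup{\phi^k_{v,u}-\phi^{k-1}_{v,u}}\leq CHr^{\gamma_1}+Cr\eta\leq C\tau r^{1+\delta}.
\]
Summing over the intervals, the defect is at most $Cr^{1+\delta}$. This proves \ref{H1}.

\emph{Conclusion.}
By Theorem~\ref{thm:sewing}, $\phi[f^k,\bx]$ converges in $\cC^1$, uniformly over $\bx\in\cR_K$ and over bounded subsets of $\mathcal{F}$. We define $\phi[f,\bx]$ as the limit.
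It is the usual flow when $f$ is smooth, or when $\bx$ is the lift of a Lipschitz path.
For fixed $k$, the map $(f,\bx)\mapsto\phi[f^k,\bx]$ has the required continuity, by the classical theory and \eqref{eq:LK}. The uniform limit inherits it.
This continuity also forces $\phi[f,\bx]=\lim_k\phi[f^k,\bx]$, so that the extension is unique.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
The Euler estimate \cite[Corollary~10.15]{friz} bounds the distance between the flow and the Euler scheme by $C(t-s)^\theta$ with $\theta>1$.
It requires only a bound on the vector fields in $\cCb^{\gamma'}$ for some $\gamma'>1/\alpha_1-1$. It thus holds for $f^k$ uniformly in $k$, and in the limit
$\nsup{\phi_{t,s}-\mathcal{E}_{t,s}}\leq C(t-s)^\theta$. Hence $\phi_{\cdot,0}(a)$ is a D-solution.

Uniqueness follows from the Lipschitz bound, as in \cite{brault2}. If $y$ is a D-solution and $(t_i)$ is a partition of $[0,t]$, then for some $\theta>1$,
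\[
|y_t-\phi_{t,0}(y_0)|\leq C\sum_i|y_{t_{i+1}}-\phi_{t_{i+1},t_i}(y_{t_i})|\leq C\sum_i(t_{i+1}-t_i)^\theta.
\]
The right-hand side tends to $0$ with the mesh.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to a scalar noise with a drift}
\label{sec:scalar}

Let $w:\TT\to\RR$ be continuous. We extend it continuously to $\RR$ by constants, and we consider
\begin{equation}
\label{eq:scalar}
\mathrm{d}y_t=f_1(y_t)\vd w_t+f_2(y_t)\vd t.
\end{equation}
For $f_1,f_2\in\cCb^\infty$, the Doss-Sussmann flow of \eqref{eq:scalar} is
\begin{equation}
\label{eq:ds}
\phi_{v,u}(a)=\exp(w_{u,v}f_1)(\zeta_v),\quad\text{where }\zeta_u=a\text{ and }
\dot\zeta_t=\bigl(\exp(w_{u,t}f_1)^*f_2\bigr)(\zeta_t).
\end{equation}
This flow and its derivatives are continuous in $w$ for the uniform norm. We set
\[
\sigma(w):=\sup\bigl\{\sigma\in[0,1] : \|w_{\cdot+h}-w\|_{L^1(\RR)}=O(h^\sigma)\text{ as }h\downarrow0\bigr\}.
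\]

\begin{theorem}
\label{thm:scalar}
Let $w$ be any continuous path.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item Let $\gamma_1>2-\sigma(w)$ and $\gamma_2>1$. The flow extends to $(f_1,f_2)\in\cCb^{\gamma_1}\times\cCb^{\gamma_2}$, with the continuity in $f$ and the Lipschitz bounds of Theorem~\ref{thm:aniso}.
\item Let $1\leq\gamma_1<2-\sigma(w)$. On $\RR^2$, there are a constant $f_2$ and a family of smooth $f_1$, bounded in $\cCb^{\gamma_1}$, for which the Lipschitz constants of $\phi_{1,0}$ are unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We may assume that $\gamma_2\leq\gamma_1$. Choose $\sigma>2-\gamma_1$ in the set which defines $\sigma(w)$. Let $\phi^k$ be the flow for $f^k$, with $r=r_k=2^{-k}$.
Condition \ref{H2} follows from \eqref{eq:ds} and the continuity of $w$. Averaging over $\xi\in[0,r)$, we find $\xi$ such that
\[
\sum_{u\in\xi+r\ZZ}\Bigl(|w_{u,u+r}|+\frac1r\int_0^r|w_{u,u+h}|\vd h\Bigr)\leq Cr^{\sigma-1}.
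\]
We cut $[s,t]$ at the points of $\xi+r\ZZ$. By Lemma~\ref{lem:pull}, $|Z^k_2(h,\cdot)|_{r,n}\leq C_n$, and the ODE in \eqref{eq:ds} runs for a time at most $r$.
The Gronwall lemma in the rescaled variables gives $[\phi^k_{v,u}]_{r,n}+[\phi^{k-1}_{v,u}]_{r,n}\leq C_n$ and
\[
\nsup{\phi^k_{v,u}-\phi^{k-1}_{v,u}}\leq C|w_{u,v}|r^{\gamma_1}+C\int_u^v\bigl(r^{\gamma_2}+|w_{u,t}|r^{\gamma_1-1}\bigr)\vd t.
\]
The first and last intervals contribute $O(r^{\gamma_2})$. The defect is thus at most $C(r^{\gamma_2}+r^{\gamma_1+\sigma-1})$, where both exponents exceed $1$.
We conclude as in the proof of Theorem~\ref{thm:aniso}.

(ii) With coordinates $(z,\xi)$ on $\RR^2$ and $0<R\leq1$, take
\[
f_2=\partial_z\quad\text{and}\quad f_1=R^{\gamma_1}p(z)\sin(\xi/R)\,\partial_\xi.
\]
These fields are bounded in $\cCb^{\gamma_1}$ provided that $\nsup{p^{(j)}}\leq C_jR^{-j}$ for all $j$. At the origin, the derivative in $\xi$ of the second component of $\phi_{1,0}$ is
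$\exp(R^{\gamma_1-1}\langle\dot w,p\rangle)$, where $\dot w$ is the distributional derivative of $w$. This is clear for smooth $w$, and follows in general by continuity.

Suppose that the Lipschitz constants are bounded over every such family. For $\vartheta\in\cC^\infty_{\mathrm c}(\RR)$, write $\vartheta_R:=R^{-1}\vartheta(\cdot/R)$.
Taking $p=\vartheta_R(-\,\cdot)*g$ with $\nsup{g}\leq1$, we obtain
\[
\|\vartheta_R*\dot w\|_{L^1}\leq C_\vartheta R^{1-\gamma_1}.
\]
Let $\varrho\in\cC^\infty_{\mathrm c}(\RR)$ have integral $1$. Then $\varrho-\varrho_2=\vartheta'$ for some $\vartheta\in\cC^\infty_{\mathrm c}(\RR)$, so that
$\|(\varrho_R-\varrho_{2R})*w\|_{L^1}=R\|\vartheta_R*\dot w\|_{L^1}\leq CR^{2-\gamma_1}$.
As $\gamma_1<2$, summing over dyadic scales gives $\|w-\varrho_R*w\|_{L^1}\leq CR^{2-\gamma_1}$. Finally,
\[
\|w_{\cdot+R}-w\|_{L^1}\leq2\|w-\varrho_R*w\|_{L^1}+R\|\varrho_R*\dot w\|_{L^1}\leq CR^{2-\gamma_1}.
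\]
Thus $\sigma(w)\geq2-\gamma_1$, a contradiction.
\end{proof}

\begin{example}
For a one-dimensional Brownian motion, $\sigma(w)=1/2$ almost surely, so that the threshold is $3/2$. Corollary~\ref{cor:unique} applies with $\alpha_2=1$ and $\alpha_1$ close to $1/2$.
Outside a single null set, every Stratonovich equation \eqref{eq:scalar} on $\RR^m$ with $\gamma_1>3/2$ and $\gamma_2>1$ has a unique D-solution from every point.
For a multidimensional Brownian motion, such a statement may fail for every exponent below $2$ \cite{davie}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality of the thresholds}
\label{sec:sharp}

In both constructions, we may increase $\gamma$ slightly, so we assume that it is not an integer. Let $F:\RR\to[0,1]$ be smooth, supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$.
On $\RR^3$, with coordinates $(z,h,\xi)$, we set
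\[
G:=\xi^\gamma F(h/\xi)\quad\text{and}\quad\widetilde G:=z\,\xi^{\gamma-1}F(z/\xi)F(h/\xi)\quad\text{for }\xi>0,
\]
and $G=\widetilde G=0$ for $\xi\leq0$. As functions of $(h,\xi)$ and $(z,h,\xi)$ respectively, they are homogeneous of degree $\gamma$ and smooth away from the origin. Hence they are locally of class $\cC^\gamma$.
All vector fields below are multiplied by a cut-off function, equal to $1$ on a large ball. They all preserve the plane $\xi=0$.

\subsection{Rough paths with unequal regularities}

\begin{proposition}
\label{prop:sharp1}
Let $1<\gamma<\gamma_{j_0}^\star$ for some $j_0$. There exist $K>0$, vector fields on $\RR^3$ with $f_{j_0}\in\cCb^\gamma$ and all the others in $\cCb^\infty$, and polygonal paths whose lifts converge uniformly in $\cR_K$,
such that the solution maps $\phi_{1,0}$ of the corresponding ODEs are not equicontinuous at the origin.
\end{proposition}

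\begin{proof}
By \eqref{eq:thresholds}, there are indices $i\neq j$ with $\alpha_j+(\gamma-1)\alpha_i<1$ for which one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $j_0=j$. We take $f_i=\partial_h$ and $f_j=G\,\partial_\xi$.
\item $j_0=i=1$, $j=2$ and $\alpha_1<\alpha_2$. We take $f_i=\partial_h+\widetilde G\,\partial_\xi$ and $f_j=\partial_z$.
\end{enumerate}
The other vector fields vanish. Set $\tau_l:=l^{-1/(\alpha_j+(\gamma-1)\alpha_i)}$, which is summable, and $R_l:=\tau_l^{\alpha_i}$. Then
\[
\bar S_l:=4(R_l-R_{l+1})R_{l+1}^{-\gamma}\leq Cl^{-1}\tau_l^{-(\gamma-1)\alpha_i}=C\tau_l^{\alpha_j}.
\]
Given $S_l\in[0,\bar S_l]$, let $b$ be the segment $R_le_i$, let $g_0$ be the segment $S_le_j$, and set $g_n:=g_{n-1}\,b\,g_{n-1}^{-1}\,b^{-1}$.
The loop $g_P$ is an iterated commutator of $P+1$ elements. Its iterated integrals of orders $1,\dots,P$ therefore vanish.

\emph{Effect of a loop.}
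For large $l$, we choose $S_l$ so that $g_P$ maps $(0,0,R_{l+1})$ to $(0,0,R_l)$.

In case (a), the first edge parallel to $e_j$ is run at $h=0$, where $\dot\xi=\xi^\gamma$. It brings $\xi$ to $R_l$ for some $S_l\leq\bar S_l$.
All the other edges parallel to $e_j$ are run at $h\geq R_l\geq\xi$, where $G=0$.

In case (b), the first edge parallel to $e_i$ is run at $z=S_l$, from $h=0$ to $h=R_l$. Since $\bar S_l/R_{l+1}\to0$, we have $\mathrm{d}\xi/\mathrm{d}h=S_l\xi^{\gamma-1}F(h/\xi)$ along it.
Thus $\xi$ increases by at least $S_lR_{l+1}^\gamma/4$. By the intermediate value theorem, it ends at $R_l$ for some $S_l\leq\bar S_l$.
All the other edges parallel to $e_i$ are run at $z=0$ or at $h\geq R_l\geq\xi$, where $\widetilde G=0$.

\emph{The driver.}
Let $s_l:=\sum_{n\geq l}\tau_n$, and fix a large $l_0$. For $L\geq l_0$, let $x^{(L)}$ run the $l$-th loop on $[s_{l+1},s_l]$ for $l_0\leq l\leq L$, spending the same time on each edge. Let it be constant elsewhere.
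For $[s,t]\subset[s_{l+1},s_l]$ and a word $I$ of length $n\leq P$, the iterated integral is bounded by
\[
C\tau_l^{\alpha_I}\bigl((t-s)/\tau_l\bigr)^{n}\leq C(t-s)^{\alpha_I}.
\]
Complete loops do not contribute, so that any increment of the lift is a product of at most two such increments. Hence the lifts stay in some $\cR_K$ and converge uniformly as $L\to\infty$.

Along $x^{(L)}$, the origin is mapped to itself, while $(0,0,R_{L+1})$ is mapped to $(0,0,R_{l_0})$. As $R_{L+1}\to0$, this concludes the proof.
\end{proof}

\subsection{The Lie-Trotter formula}

One might expect the threshold $q$ in Theorem~\ref{thm:trotter}, by analogy with Young's theory. However, small loops displace the solution, so that
backtracking which cancels in the coarse words no longer cancels in the state space. Iterating this effect leads to the exponent $1/(2-q)$.

\begin{proposition}
\label{prop:sharp2}
Let $1<q<2$ and $1<\gamma<1/(2-q)$. There exist a continuous path of $\RR^3$ in general position which satisfies \eqref{eq:words}, and vector fields in $\cCb^\gamma(\RR^3,\RR^3)$,
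for which the products $\Pi^k_{t,s}$ are not equicontinuous and do not converge uniformly.
\end{proposition}

\begin{proof}
We take $f_1=\partial_z$, $f_2=z\,\partial_h$ and $f_3=G\,\partial_\xi$. Set $b_1:=1$ and $b_{j+1}:=1+(q-1)b_j$. This sequence increases to $1/(2-q)$. Fix $J\geq1$ with $b_{J+1}>\gamma$.

\emph{The blocks.}
Let $R:=2^{-l}$. For $1\leq j\leq J$, let $\rho_j$ be the power of $2$ in $(R^{b_j}/2,R^{b_j}]$, and let $n_j:=\lceil R^{b_j-b_{j+1}}\rceil$.
Let $Q_j$ be the square with edges $\rho_je_1,\rho_je_2,-\rho_je_1,-\rho_je_2$, run $R/\rho_j^2$ times. Its only effect on the state is to add $R$ to $h$. Set
\[
S_l:=\frac{1}{n_1\dotsb n_J}\int_R^{2R}\xi^{-\gamma}\vd\xi\leq R^{b_{J+1}-\gamma}.
\]
Let $g_0$ be the segment $S_le_3$, and set $g_j:=(g_{j-1}Q_jg_{j-1}^{-1}Q_j^{-1})^{n_j}$. We call $g_J$ the $l$-th block. It is a loop, whose diameter tends to $0$ as $l\to\infty$.

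Start the block from $(0,0,R)$. By induction on $j$, exactly $n_1\dotsb n_j$ of the edges of $g_j$ parallel to $e_3$ are run at $h=0$, all in the positive direction. The others are run at $h\geq R$, where $G=0$ as long as $\xi\leq2R$.
By the choice of $S_l$, the block maps $(0,0,R)$ to $(0,0,2R)$. It also fixes the origin.

Let $x$ run the $l$-th block on $[2^{-l-1},2^{-l}]$ for each $l\geq1$, and be constant on $[1/2,1]$. We take the base point $x_0=(1/3,1/3,\mu)$, with $\mu$ and all the $\mu+S_l$ non-dyadic.
Then $x$ is continuous and in general position.

\emph{The words.}
Fix $\rho:=2^{-k}$ and a block. Let $j$ be the largest index with $\rho_j\geq\rho/3$, or $j:=0$ if there is none.
Let $N_i$ be the number of letters in the unreduced word of $g_i$. Then $N_0\leq2/\rho$, and for $1\leq i\leq j$,
\[
N_i\leq2n_i\Bigl(N_{i-1}+\frac{CR}{\rho_i\rho}\Bigr).
\]
By induction, $N_i\leq CR^{1-b_{i+1}}/\rho$. For $j\geq1$, we have $R^{1-b_{j+1}}=R^{(1-q)b_j}\leq C\rho^{1-q}$. In all cases, $N_j\leq C\rho^{-q}$.

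For $i>j$, the square $Q_i$ crosses no plane of the grid, because $1/3$ is at distance $\rho/3$ from $\rho\ZZ$. Hence the word of $g_i$ is trivial.
Moreover, any initial part of $g_i$ has the same reduced word as some initial part of $g_{i-1}$. It follows that any subpath of a block has a reduced word with at most $2N_j\leq C\rho^{-q}$ letters.

A complete block has a trivial word unless $j=J$. In that case, $R^{b_J}\geq\rho/3$ and the word has at most $CR^{(1-q)b_J}/\rho$ letters.
The sum over these blocks is geometric, and is $O(\rho^{-q})$. Any interval is covered by complete blocks and at most two partial ones. This proves \eqref{eq:words}.

\emph{Conclusion.}
On $[2^{-l-1},1]$, the path is a finite polygon with edges parallel to the axes. Thus $\Pi^k_{1,2^{-l-1}}$ converges to the solution map of the ODE as $k\to\infty$.
This map fixes the origin and sends $(0,0,2^{-l})$ to $(0,0,1)$. The products are therefore not equicontinuous. For each $k$, they form a finite set of Lipschitz maps by \eqref{eq:words}.
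Uniform convergence would then imply equicontinuity, so it fails as well.
\end{proof}

In particular, the constant $\gamma-1$ in \eqref{eq:balance} cannot be increased, even when only areas are used to measure the cost of loops.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
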